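# The generic contraction on the Gurariĭ space is unique up to conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Garbulińska-Węgrzyn proved that the contractions on the Gurariĭ space have a comeager orbit under the two-sided action $T\mapsto gTh^{-1}$ of pairs of isometries. We prove that there is a comeager orbit already under conjugation $T\mapsto gTg^{-1}$. It consists exactly of the Gurariĭ operators whose powers tend strongly to zero. We also obtain comeager conjugacy classes of finite tuples, commuting tuples and $C_0$-semigroups of contractions. These are cases of a necessary and sufficient condition for a large class of monoids to have a generic representation on the Gurariĭ space.

## 1. Introduction

Banach spaces are real and separable, and maps between them are linear. An *isometry* need not be onto. An *$\varepsilon$-isometry* is a map $f$ with $\big|\|fx\|-\|x\|\big|\le\varepsilon\|x\|$ for all $x$. We write $\mathcal B(X)$ for the Polish monoid of contractions on $X$ with the strong operator topology.

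The *Gurariĭ space* $\mathbb G$ is characterized by the following property: for finite-dimensional spaces $E\subseteq F$ and $\varepsilon>0$, every isometry $E\to\mathbb G$ extends to an $\varepsilon$-isometry $F\to\mathbb G$. Its surjective isometries form a Polish group $\operatorname{Iso}(\mathbb G)$.

An *extension problem* for $T\in\mathcal B(\mathbb G)$ consists of

- a contraction $R:A\to B$ between finite-dimensional spaces,
- subspaces $A_0\subseteq A$ and $B_0\subseteq B$ with $RA_0\subseteq B_0$, and
- isometries $i_0:A_0\to\mathbb G$ and $j_0:B_0\to\mathbb G$ with $Ti_0=j_0R|_{A_0}$.

The operator $T$ is *Gurariĭ* if, for every such problem and every $\varepsilon>0$, the maps $i_0,j_0$ extend to $\varepsilon$-isometries $i:A\to\mathbb G$ and $j:B\to\mathbb G$ with $Ti=jR$.

### Previous results

Garbulińska-Węgrzyn and Kubiś [GK] proved that the Gurariĭ operators form one orbit of the action $T\mapsto gTh^{-1}$ of $\operatorname{Iso}(\mathbb G)^2$. Banakh and Garbulińska-Węgrzyn [BG] proved that this orbit is a dense $G_\delta$ in $\mathcal B(\mathbb G)$. To my knowledge this is the strongest previous genericity theorem for $\mathcal B(\mathbb G)$, and it is the form quoted in the recent paper [BGP]. Two-sided equivalence does not preserve powers, spectra or invariant subspaces.

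For conjugation on $\mathbb G$, there is a negative result of Doucha and Malicki [DM]: no countably infinite group has a comeager conjugacy class of representations in $\operatorname{Iso}(\mathbb G)$. On complex Hilbert space, Eisner and Mátrai [EM] proved that the typical contraction is unitarily equivalent to the backward shift of infinite multiplicity. They proved the analogous result for contraction semigroups.

### New results

"Conjugate" always means conjugate by an element of $\operatorname{Iso}(\mathbb G)$. An operator $T$ is *strongly stable* if $T^nx\to0$ for all $x$.

**Theorem A.** *The strongly stable Gurariĭ operators form a single conjugacy class, and this class is a dense $G_\delta$ in $\mathcal B(\mathbb G)$. The set of all Gurariĭ operators splits into continuum many conjugacy classes.*

The first assertion, together with [GK] and Effros' theorem, implies the theorem of [BG], which we do not use. The second shows that the improvement is strict.

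Throughout, $M$ is a second countable, locally compact Hausdorff monoid with jointly continuous multiplication. An *$M$-space* is a Banach space $X$ with a continuous unital homomorphism $M\to\mathcal B(X)$. An *embedding* of $M$-spaces is an equivariant isometry. An $M$-space $X$ is *stable* if $m\mapsto\|mx\|$ vanishes at infinity for each $x\in X$. This is automatic when $M$ is compact.

Let $\operatorname{Rep}(M)$ be the space of continuous unital homomorphisms $\pi:M\to\mathcal B(\mathbb G)$, with strong convergence uniformly on compact subsets of $M$. We write $\mathbb G_\pi$ for the corresponding $M$-space. Conjugation is given by $(g\cdot\pi)(m)=g\pi(m)g^{-1}$.

For $K,L\subseteq M$ put
$$KL^{-1}=\{t:tL\cap K\ne\emptyset\},\qquad L^{-1}K=\{t:Lt\cap K\ne\emptyset\}.$$
Call $M$ *admissible* if

* **(M1)** $KL^{-1}$ is compact for all compact $K,L$, and
* **(M2)** $M$ is discrete, or $L^{-1}K$ is compact for all compact $K,L$.

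All countable discrete right cancellative monoids are admissible. So are all closed submonoids of second countable locally compact groups.

Call $M$ *proper* if multiplication $M\times M\to M$ is a proper map. For discrete $M$, this says that each element has finitely many factorizations $m=ba$. Proper monoids are admissible.

**Theorem B.** *Let $M$ be admissible and generated, as a monoid, by a compact set. Then $\operatorname{Rep}(M)$ has a comeager conjugacy class if and only if $M$ is proper. If $M$ is admissible and not proper, then all conjugacy classes are meager, whether or not $M$ is compactly generated.*

**Theorem C.** *Let $M$ be proper and compactly generated, and let $\pi$ have a comeager conjugacy class.*

1. *An $M$-space embeds in $\mathbb G_\pi$ if and only if it is stable.*
2. *If $a\in M$, the map $t\mapsto ta$ is injective, and $1\notin Ma$, then $\pi(a)$ is a Gurariĭ operator.*

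**Corollary D.** *Let $\Sigma$ be a strongly stable Gurariĭ operator, and let $1\le d<\infty$.*

1. *Each of the following spaces has a dense $G_\delta$ orbit under simultaneous conjugation: $\mathcal B(\mathbb G)^d$; its subspace of commuting tuples; and the space $\operatorname{Rep}([0,\infty)^d)$ of $d$-parameter $C_0$-semigroups of contractions.*
2. *$\Sigma$ is the time-one map of a $C_0$-semigroup $(\Sigma_t)$ in which every $\Sigma_t$, $t>0$, is conjugate to $\Sigma$. In particular, $\Sigma$ is conjugate to each of its positive powers.*
3. *Up to isometric conjugacy, the restrictions of $\Sigma$ to closed invariant subspaces are exactly the strongly stable contractions on separable Banach spaces.*

The negative half of Theorem B extends the result of [DM] to all noncompact second countable locally compact groups. It also applies to some monoids without nontrivial units. An example is the monoid generated by $a,b$ in the group $\langle a,b\mid aba=b\rangle$, where $b=(a^nb)a^n$ for all $n$.

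### Quoted facts

We use the following results.

**(F1)** [L], [KS]. The space $\mathbb G$ is unique up to surjective isometry. If $E\subseteq\mathbb G$ is finite-dimensional, $f:E\to\mathbb G$ is an isometry and $\varepsilon>0$, then $\|g|_E-f\|<\varepsilon$ for some $g\in\operatorname{Iso}(\mathbb G)$.

In the next two facts, a Polish group $\Gamma$ acts continuously on a Polish space.

**(F2)** (Effros [E]). If the orbit of $p$ is nonmeager, then it is a $G_\delta$, and $g\mapsto g\cdot p$ is an open map onto it.

**(F3)** (Rosendal's criterion, [BMT, Proposition 3.2]). Suppose the action is topologically transitive. There is a comeager orbit if and only if the following holds. For every identity neighbourhood $V\subseteq\Gamma$ and every nonempty open set $\mathcal U$, there is a nonempty open $\mathcal U'\subseteq\mathcal U$ such that $V\cdot\mathcal W_1$ meets $\mathcal W_2$ for all nonempty open $\mathcal W_1,\mathcal W_2\subseteq\mathcal U'$. If the condition fails, all orbits are meager, by the zero-one law [Ke, 8.46].

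These facts apply to $\operatorname{Rep}(M)$. Evaluation on a dense sequence of vectors identifies it with a closed subset of the Polish space $C(M,\mathbb G)^{\mathbb N}$, and conjugation is continuous. Basic open neighbourhoods of $\pi$ have the form
$$\Big\{\rho:\ \sup_{s\in S}\|(\rho(s)-\pi(s))|_E\|<\varepsilon\Big\},$$
with $S$ compact and $E$ finite-dimensional. Suprema over the empty set are $0$.

## 2. Tools

For an operator $f:X\to Y$ between $M$-spaces, a set $S\subseteq M$ and a subspace $E\subseteq X$, define the *defect*
$$\Delta_S(f;E)=\sup_{s\in S}\|(sf-fs)|_E\|.$$

We will twice use a standard renorming. Suppose $E\subseteq F$, $c\ge1$, and $i:E\to X$ satisfies $c^{-1}\|x\|\le\|ix\|\le c\|x\|$. Then
$$|y|=\inf_{x\in E}\big(\|ix\|+c\|y-x\|\big)\tag{1}$$
is a norm on $F$. It satisfies $c^{-1}\|y\|\le|y|\le c\|y\|$ on $F$, and $|x|=\|ix\|$ on $E$.

### Extending actions to $\mathbb G$

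For finite-dimensional $E$, we identify an operator $u:E\to C(K)$ with the continuous map $K\ni p\mapsto u_p\in E^*$, where $u_p(x)=(ux)(p)$.

**Lemma 1.** *Let $K$ be compact metrizable, $K_0\subseteq K$ closed, $E\subseteq F$ finite-dimensional, and $0<\varepsilon<1$. Let $u:E\to C(K)$ and $v:F\to C(K_0)$ have norm $<1+\varepsilon$, with $v_p|_E=u_p$ for $p\in K_0$. Assume that*

$(*)$ *each $\phi\in E^*$ with $\|\phi\|<1$ equals $u_p$ for infinitely many $p\notin K_0$.*

*Then $u$ extends to an $\varepsilon$-isometry $\bar u:F\to C(K)$ of norm $<1+\varepsilon$, with $\bar u_p=v_p$ for $p\in K_0$.*

*Proof.* Choose $\phi_1,\dots,\phi_r$ in the open unit ball of $F^*$ with $\max_l|\phi_l(y)|\ge(1-\varepsilon)\|y\|$ for all $y$. By $(*)$ there are distinct points $p_l\notin K_0$ with $u_{p_l}=\phi_l|_E$. Add these points to $K_0$ and put $v_{p_l}=\phi_l$. The lower estimate for $\bar u$ will now be automatic.

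Let $\lambda:E^*\to F^*$ be a linear right inverse of restriction. By Tietze's theorem, the map $p\mapsto v_p-\lambda u_p$ extends from $K_0$ to a continuous map $h_0:K\to E^\perp$. We have $\|\lambda u_q+h_0(q)\|<1+\varepsilon$ for $q$ in a neighbourhood of $K_0$.

For each $p\notin K_0$, Hahn–Banach gives a constant $h_p\in E^\perp$ such that $\|\lambda u_q+h_p\|<1+\varepsilon$ for $q$ in a neighbourhood of $p$ disjoint from $K_0$. Combine $h_0$ and the $h_p$ into a map $h$ by a partition of unity subordinate to these neighbourhoods. Then $\bar u_q=\lambda u_q+h(q)$ is as required. ∎

For groups of isometries, the next lemma is due to Ben Yaacov [BY]. We use a different construction, which handles all contractions.

**Lemma 2.** *Every $M$-space $X$ embeds in $\mathbb G_\tau$ for some $\tau\in\operatorname{Rep}(M)$.*

*Proof.* Put $X_0=X$ and $X_{n+1}=C(\Lambda_n)$, where $\Lambda_n$ is the closed unit ball of $X_n^*$ with the weak* topology. Let $M$ act on $X_{n+1}$ by $(mf)(\psi)=f(\psi\circ m)$. The map $(m,\psi)\mapsto\psi\circ m$ is continuous and $\Lambda_n$ is compact metrizable, so $X_{n+1}$ is an $M$-space. The canonical map $X_n\to X_{n+1}$ is an embedding. Thus the completion $Z$ of $\bigcup_nX_n$ is an $M$-space containing $X$. It remains to show that $Z$ is Gurariĭ.

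Let $E\subseteq F$ be finite-dimensional and let $i:E\to Z$ be an isometry. Fix a projection $P:F\to E$. For small $\delta>0$, choose $n\ge2$ and $i':E\to X_n$ with $\|i-i'\|<\delta$. Renorm $F$ by (1), using $i'$ and $c=(1-\delta)^{-1}$, so that $i'$ becomes an isometry.

Since $X_n$ is infinite-dimensional, the map $i':E\to C(\Lambda_n)$ satisfies $(*)$ with $K_0=\emptyset$. Hence it extends to a $\delta$-isometry $j:(F,|\cdot|)\to X_{n+1}$. The map $j+(i-i')P$ extends $i$. Given $\varepsilon>0$, it is an $\varepsilon$-isometry for the original norm once $\delta$ is small enough. ∎

**Lemma 3 (transfer).** *Let $\mathcal U$ be a neighbourhood of $\pi\in\operatorname{Rep}(M)$. There are a compact $S\subseteq M$ and $\delta>0$ with the following property.*

*Let $Y$ be an $M$-space and $j:\mathbb G_\pi\to Y$ an isometry with $\Delta_S(j;\mathbb G)\le\delta$. Let $E\subseteq\mathbb G$ be finite-dimensional and $\varepsilon>0$. Then there are $\rho\in\mathcal U$ and an embedding $k:Y\to\mathbb G_\rho$ with $\|(kj-I)|_E\|<\varepsilon$. If $Y=\mathbb G_\tau$, one can take $k\in\operatorname{Iso}(\mathbb G)$ and $\rho=k\cdot\tau$.*

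*Proof.* Choose $S,E_0,\delta$ so that $\mathcal U$ contains every $\rho$ with $\sup_{s\in S}\|(\rho(s)-\pi(s))|_{E_0}\|<2\delta$. By Lemma 2 we may assume $Y=\mathbb G_\tau$. By (F1), there are $g_n\in\operatorname{Iso}(\mathbb G)$ converging to $j$ pointwise, hence uniformly on compact sets. Uniformly over $s\in S$ and $x$ in the unit ball of $E_0$,
$$\|g_n^{-1}\tau(s)g_nx-\pi(s)x\|=\|\tau(s)g_nx-g_n\pi(s)x\|\longrightarrow\|\tau(s)jx-j\pi(s)x\|\le\delta.$$
Also $\|g_n^{-1}jx-x\|=\|jx-g_nx\|\to0$ for all $x$. Take $k=g_n^{-1}$ for large $n$. ∎

In particular, *conjugation on $\operatorname{Rep}(M)$ is topologically transitive*. Indeed, given open sets $\mathcal W_l\ni\sigma_l$ for $l=1,2$, embed $\mathbb G_{\sigma_1}\oplus_\infty\mathbb G_{\sigma_2}$ in some $\mathbb G_\tau$. By Lemma 3, the orbit of $\tau$ meets both sets.

### Gluing

The following is an equivariant form of the lemma on correcting almost isometries in [KS] and [GK].

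**Lemma 4.** *Let $f:X\to Y$ be an operator between $M$-spaces, $E\subseteq X$ a subspace, and $\eta>0$. Suppose that either*

(a) *$f$ is an isometry and $\Delta_M(f;E)\le\eta$, or*

(b) *$f$ is an equivariant $\eta$-isometry.*

*Then there are an $M$-space $Z$ and embeddings $\alpha:X\to Z$, $\beta:Y\to Z$ with $\|(\alpha-\beta f)|_E\|\le\eta$.*

*Proof.* In either case, all finite families $m_l\in M$, $z_l\in E$ satisfy
$$\Big|\big\|\textstyle\sum m_lz_l\big\|-\big\|\sum m_lfz_l\big\|\Big|\le\eta\sum\|z_l\|.\tag{2}$$
Define a seminorm on $X\oplus Y$ by taking the infimum over all such families:
$$N(x,y)=\inf\Big\{\big\|x-\textstyle\sum m_lz_l\big\|+\big\|y+\sum m_lfz_l\big\|+\eta\sum\|z_l\|\Big\}.$$
By (2), $N(x,0)=\|x\|$ and $N(0,y)=\|y\|$. The definition gives $N(mx,my)\le N(x,y)$, and $N(z,-fz)\le\eta\|z\|$ for $z\in E$. Let $Z$ be the separated completion. The action on $Z$ is strongly continuous because $N(x,y)\le\|x\|+\|y\|$. ∎

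### Cutoffs

Assume (M1). For any Banach space $X$, the space $C_0(M,X)$ is an $M$-space under $(s\xi)(t)=\xi(ts)$. To see this, let $\xi$ have compact support $K$ and let $s$ range over a compact set $L$. All the functions $s\xi$ are supported in the compact set $KL^{-1}$. Hence they lie in $C_0(M,X)$ and depend continuously on $s$. The general case follows by density.

An *$(S,\delta)$-cutoff* is a continuous, compactly supported function $w:M\to[0,1]$ with $w(1)=1$ and
$$|w(ts)-w(t)|\le\delta\qquad(t\in M,\ s\in S).$$
For such a $w$ and $\pi\in\operatorname{Rep}(M)$, define a variant of Rota's shift model by
$$j_w:\mathbb G_\pi\to C_0(M,\mathbb G),\qquad (j_wx)(t)=w(t)\pi(t)x.$$
This is an isometry. It satisfies $\Delta_S(j_w;\mathbb G)\le\delta$, because
$$(sj_wx-j_w\pi(s)x)(t)=(w(ts)-w(t))\,\pi(ts)x.\tag{3}$$

**Lemma 5.** *Assume (M1). For all compact $S,K\subseteq M$ and $\delta>0$, there is an $(S,\delta)$-cutoff equal to $1$ on $K$.*

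*Proof.* Put $K_0=K\cup\{1\}$. Recursively choose a compact set $K_{n+1}$ whose interior contains $K_n\cup K_nS\cup K_nS^{-1}$. Choose continuous functions $f_n$ with $1_{K_n}\le f_n\le1_{K_{n+1}}$.

Let $t\in M$ and $s\in S$. If one of $t,ts$ lies in $K_n$, then both lie in $K_{n+1}$. Thus $f_n(t)\ne f_n(ts)$ for at most two indices $n$. Take $w=\frac1N\sum_{n<N}f_n$ with $2/N\le\delta$. ∎

## 3. Proof of Theorem B

### Proper monoids

Let $M$ be proper and generated by a compact set $S_0$. The main point is that, on suitable open sets of representations, control on a compact subset of $M$ gives control on all of $M$.

**Lemma 6.** *For every compact $K\subseteq M$, there are compact sets $C,D$ with $C\cap K=\emptyset$ and $M=D\cup MC$.*

*Proof.* Let $O\supseteq K\cup\{1\}$ be open with compact closure $D$, and put $C=S_0D\setminus O$. If $m\notin D$, write $m=s_r\cdots s_1$ with $s_l\in S_0$. The first of the products $s_l\cdots s_1$ that lies outside $O$ belongs to $C$. Hence $m\in MC$. ∎

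For finite-dimensional $E\subseteq\mathbb G$ and $\eta>0$, let $\mathcal D(E,\eta)$ be the set of $\rho\in\operatorname{Rep}(M)$ for which there are compact sets $C,D$ with
$$M=D\cup MC,\qquad\sup_{c\in C}\|\rho(c)|_E\|<\eta.\tag{4}$$
Since $M$ acts by contractions, (4) implies $\|\rho(m)|_E\|<\eta$ for every $m\notin D$.

**Lemma 7.** *The set $\mathcal D(E,\eta)$ is open and dense. Consequently, the stable representations form a comeager set.*

*Proof.* Openness is clear. Given $\pi$ and a neighbourhood $\mathcal U$, take $S,\delta$ from Lemma 3 and an $(S,\delta)$-cutoff $w$. By properness, the set
$$K=\{m:\ tm\in\operatorname{supp}w\text{ for some }t\in M\}$$
is compact. For $m\notin K$ we have $mj_w=0$.

Lemma 3 gives $\rho\in\mathcal U$ and an embedding $k:C_0(M,\mathbb G)\to\mathbb G_\rho$ with $\|(kj_w-I)|_E\|<\eta/2$. For $m\notin K$ we have $\rho(m)kj_w=0$, so $\|\rho(m)|_E\|<\eta/2$. Lemma 6 now gives (4).

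Finally, let finite-dimensional spaces $E_n$ increase to a dense subspace of $\mathbb G$. Every member of $\bigcap_n\mathcal D(E_n,1/n)$ is stable. ∎

We now verify (F3). Let $V$ and $\mathcal U$ be given. Choose $E,\eta$ such that $V$ contains every $g$ with $\|(g-I)|_E\|<4\eta$. Take $\rho\in\mathcal U\cap\mathcal D(E,\eta)$, with $C,D$ as in (4). Define
$$\mathcal U'=\Big\{\sigma\in\mathcal U:\ \sup_{m\in D}\|(\sigma(m)-\rho(m))|_E\|<\eta,\ \ \sup_{c\in C}\|\sigma(c)|_E\|<\eta\Big\}.$$
This is an open neighbourhood of $\rho$.

Let $\mathcal W_1,\mathcal W_2\subseteq\mathcal U'$ be nonempty and open, and pick $\sigma_l\in\mathcal W_l$. Treating $m\in D$ and $m\notin D$ separately, we get
$$\|(\sigma_1(m)-\sigma_2(m))|_E\|\le2\eta\qquad\text{for all }m\in M.$$
Apply Lemma 4(a) to the identity map $\mathbb G_{\sigma_1}\to\mathbb G_{\sigma_2}$, and then apply Lemma 2. This gives $\tau\in\operatorname{Rep}(M)$ and embeddings $\alpha_l:\mathbb G_{\sigma_l}\to\mathbb G_\tau$ with $\|(\alpha_1-\alpha_2)|_E\|\le2\eta$.

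By Lemma 3, there are $k_l\in\operatorname{Iso}(\mathbb G)$ with $k_l\cdot\tau\in\mathcal W_l$ and $\|(\alpha_l-k_l^{-1})|_E\|<\eta$. The isometry $g=k_2k_1^{-1}$ sends $k_1\cdot\tau$ to $k_2\cdot\tau$, and
$$\|(g-I)|_E\|=\|(k_1^{-1}-k_2^{-1})|_E\|<4\eta.$$
Thus $V\cdot\mathcal W_1$ meets $\mathcal W_2$. By (F3) there is a comeager conjugacy class, and by (F2) it is a dense $G_\delta$.

### Monoids that are not proper

Let $M$ be admissible and not proper. There are a compact set $C$ and a sequence $(b_n,a_n)\to\infty$ in $M\times M$ with $b_na_n\in C$. Then $a_n\to\infty$. Otherwise, along a subsequence, $a_n$ would stay in a compact set $L$ and $b_n$ in the compact set $CL^{-1}$.

Fix a unit vector $x\in\mathbb G$ and put
$$V=\{g:\|gx-x\|<0.1\},\qquad\mathcal U=\Big\{\pi:\sup_{c\in C}\|\pi(c)x-x\|<0.1\Big\}.$$
The open set $\mathcal U$ contains the trivial representation. We show that no nonempty open $\mathcal U'\subseteq\mathcal U$ has the property in (F3).

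Take $\pi\in\mathcal U'$, and take $S,\delta$ from Lemma 3 for $\pi$ and $\mathcal U'$. All cutoffs below are $(S,\delta/5)$-cutoffs. Fix one, $w_0$, with support $W$, and put $j=j_{w_0}$.

After passing to a subsequence, we may assume that $a_n\notin W$ for all $n$ and that all the functions $a_njx$ agree on $W$. The second requirement is met using (M2). If $W^{-1}W$ is compact, these functions vanish on $W$ for large $n$. If $M$ is discrete, then $W$ is finite and $jx$ takes finitely many values, so the pigeonhole principle applies.

Choose a cutoff $w_1$ equal to $1$ on $W\cup\{a_1\}$. Choose $n$ with $a_n\notin\operatorname{supp}w_1$. Then choose a cutoff $w_2$ equal to $1$ on $\operatorname{supp}w_1\cup\{a_n\}$. Define $j':\mathbb G_\pi\to C_0(M,\mathbb G)$ by
$$(j'y)(t)=w_0(t)\pi(t)y+(w_1-w_0)(t)\,\pi(b_1t)y-(w_2-w_1)(t)\,\pi(b_nt)y.$$
Since $0\le w_0\le w_1\le w_2\le1$ and $(j'y)(1)=y$, the map $j'$ is an isometry. The computation (3), applied to each term, gives $\Delta_S(j';\mathbb G)\le\delta$.

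Let $u=1+a_1-a_n$, a formal linear combination that acts on every $M$-space. The function $jx$ vanishes off $W$, while $a_1jx-a_njx$ vanishes on $W$. Hence $\|ujx\|\le2$. On the other hand,
$$\|uj'x\|\ge\|(uj'x)(1)\|=\|x+\pi(b_1a_1)x+\pi(b_na_n)x\|>2.8.$$
Apply Lemma 3 to $j$ and to $j'$, with $E=\mathbb Rx$ and $\varepsilon=1/30$. It shows that the open sets
$$\mathcal W_1=\{\rho\in\mathcal U':\|\rho(u)x\|<2.1\},\qquad\mathcal W_2=\{\rho\in\mathcal U':\|\rho(u)x\|>2.7\}$$
are both nonempty. Conjugating by $g\in V$ changes $\|\rho(u)x\|$ by at most $3\|g^{-1}x-x\|<0.3$. So $V\cdot\mathcal W_1$ misses $\mathcal W_2$. By (F3), every conjugacy class is meager. ∎

**Remark.** Compact generation cannot be omitted from the positive half. The free monoid on countably infinitely many generators is proper, and its representation space is $\mathcal B(\mathbb G)^{\mathbb N}$. For large $n$, a given nonempty open set contains sequences with $T_n=0$ and sequences with $T_n=I$. The last step above, with $\|T_nx\|$ in place of $\|\rho(u)x\|$, shows that all orbits are meager.

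## 4. Proof of Theorem C

Let $M$ be proper and compactly generated, and let $\pi$ have comeager orbit $\mathcal O$.

**Lemma 8.** *Let $\iota:\mathbb G_\pi\to Y$ be an embedding. Let $E\subseteq\mathbb G$ and $F\subseteq Y$ be finite-dimensional, $S\subseteq M$ compact, and $\varepsilon>0$. There is an isometry $h:Y\to\mathbb G_\pi$ with*
$$\|(h\iota-I)|_E\|<\varepsilon,\qquad\Delta_S(h;F)<\varepsilon.$$

*Proof.* Put $V=\{g:\|(g-I)|_E\|<\varepsilon/2\}$. By (F2), there is an open set $\mathcal U$ with $\mathcal U\cap\mathcal O=V\cdot\pi$. Lemma 3 gives $\rho\in\mathcal U$ and an embedding $k:Y\to\mathbb G_\rho$ with $\|(k\iota-I)|_E\|<\varepsilon/2$.

Since $V\cdot\pi$ is dense in $\mathcal U$, some $g\in V$ satisfies
$$\sup_{s\in S}\|(g\pi(s)g^{-1}-\rho(s))|_{kF}\|<\varepsilon.$$
Put $h=g^{-1}k$. Both estimates follow from the identities
$$\|h\iota x-x\|=\|k\iota x-gx\|,\qquad\|\pi(s)hy-hsy\|=\|g\pi(s)g^{-1}ky-\rho(s)ky\|.\qquad∎$$

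### Proof of C(1)

Stability is invariant under conjugation, so $\mathbb G_\pi$ is stable by Lemma 7. Hence so is every $M$-space that embeds in it.

Conversely, let $X$ be stable. We claim that for finite-dimensional $E\subseteq X$ and $\eta>0$, there is a compact $S$ such that every isometry $f:X\to\mathbb G_\pi$ satisfies
$$\Delta_S(f;E)\le\eta/3\quad\Longrightarrow\quad\Delta_M(f;E)\le\eta.\tag{5}$$
Choose a compact $K$ with $\|m|_E\|\le\eta/3$ for $m\notin K$. Take $C,D$ from Lemma 6 and put $S=C\cup D$. Only elements $m=m'c$ with $c\in C$ need checking. For these,
$$\|\pi(m)f|_E\|\le\|\pi(c)f|_E\|\le2\eta/3,\qquad\|fm|_E\|\le\|c|_E\|\le\eta/3.$$
This proves the claim.

Let $0=E_0\subseteq E_1\subseteq\cdots$ be finite-dimensional subspaces with dense union in $X$. We construct isometries $f_n:X\to\mathbb G_\pi$ with
$$\Delta_M(f_n;E_n)\le2^{-n},\qquad\|(f_{n+1}-f_n)|_{E_n}\|\le2^{1-n}.$$
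Let $f_0$ be any isometry; one exists by Lemma 2. Given $f_n$, Lemma 4(a) provides embeddings $\alpha:X\to Z$ and $\beta:\mathbb G_\pi\to Z$ with $\|(\alpha-\beta f_n)|_{E_n}\|\le2^{-n}$. Take $S$ from (5) for $E_{n+1}$ and $\eta=2^{-n-1}$. Lemma 8 gives an isometry $h:Z\to\mathbb G_\pi$ with
$$\|(h\beta-I)|_{f_nE_n}\|<2^{-n},\qquad\Delta_S(h;\alpha E_{n+1})<\eta/3.$$
Then $f_{n+1}=h\alpha$ has the required properties. The sequence $(f_n)$ converges pointwise to an equivariant isometry. ∎

### Proof of C(2)

Call $(i,j)$ a *$\delta$-solution* of an extension problem for $T$ if $i,j$ are $\delta$-isometries and
$$\|i|_{A_0}-i_0\|\le\delta,\qquad\|j|_{B_0}-j_0\|\le\delta,\qquad\|Ti-jR\|\le\delta.$$
The next lemma is known ([GK]; see [BG, Theorem 2]). We include a short proof.

**Lemma 9.** *If every extension problem for $T\in\mathcal B(\mathbb G)$ has a $\delta$-solution for every $\delta>0$, then $T$ is Gurariĭ.*

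*Proof.* Consider first the problem with $A=B=B_0=\mathbb R$, $A_0=0$ and $R=I$. It shows that every unit vector is within $2\delta$ of some $Tx$ with $\|x\|\le1+\delta$. By successive approximation, $T$ is onto, and hence open.

Now fix a problem and projections $P:A\to A_0$ and $Q:B\to B_0$. Given a $\delta$-solution, put $i'=i+(i_0-i)P$ and $j'=j+(j_0-j)Q$. These maps extend $i_0$ and $j_0$. The map $j'R-Ti'$ vanishes on $A_0$ and has norm $O(\delta)$. Lift its values on a fixed basis of $\ker P$ through $T$. This gives $e:A\to\mathbb G$ with $e|_{A_0}=0$, $Te=j'R-Ti'$ and $\|e\|=O(\delta)$. Then $i'+e$ and $j'$ are $O(\delta)$-isometries extending $i_0$ and $j_0$, and $T(i'+e)=j'R$. ∎

Fix an extension problem for $\pi(a)$ and $0<\varepsilon<1$. We first solve the problem in a larger $M$-space.

Let $\Lambda$ be the weak* compact unit ball of $\mathbb G^*$. Let $M^+=M\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $M$ is compact. Put $K=M^+\times\Lambda$. Identify the $M$-space $Y=C_0(M,C(\Lambda))$ with the functions in $C(K)$ that vanish on $\{\infty\}\times\Lambda$. Since $\mathbb G_\pi$ is stable, the formula
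$$(\iota x)(t,\psi)=\psi(\pi(t)x)$$
defines an embedding $\iota:\mathbb G_\pi\to Y$.

Apply Lemma 1 to $B_0\subseteq B$, with $u=\iota j_0$, $K_0=\{\infty\}\times\Lambda$ and $v=0$. The points $(1,\psi)$ witness $(*)$. We obtain an $\varepsilon$-isometry $j:B\to Y$ that extends $\iota j_0$ and has norm $<1+\varepsilon$.

Put $\infty a=\infty$. Right multiplication by $a$ is proper and injective. Therefore $(t,\psi)\mapsto(ta,\psi)$ is a homeomorphism of $K$ onto a closed set $K_1\subseteq K$. Since $1\notin Ma$, this set contains no point $(1,\psi)$. Define $v:A\to C(K_1)$ by
$$(vy)(ta,\psi)=(jRy)(t,\psi).$$
Then $\|v\|<1+\varepsilon$. For $y\in A_0$ and $t\in M$,
$$(vy)(ta,\psi)=\psi(\pi(t)j_0Ry)=\psi(\pi(ta)i_0y)=(\iota i_0y)(ta,\psi),$$
and both sides vanish for $t=\infty$. So Lemma 1 extends $\iota i_0$ to an $\varepsilon$-isometry $i:A\to C(K)$ with $(iy)|_{K_1}=vy$ for all $y\in A$. This says that $i$ takes values in $Y$ and that $ai=jR$.

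Finally, apply Lemma 8 with $E=i_0A_0+j_0B_0$, $F=iA$ and $S=\{a\}$. Since $\pi(a)hi-hjR=(\pi(a)h-ha)i$, the pair $(hi,hj)$ is a $2\varepsilon$-solution. By Lemma 9, $\pi(a)$ is Gurariĭ. ∎

## 5. Proofs of Theorem A and Corollary D

For $M=(\mathbb N,+)$, an $M$-space is a Banach space with one contraction, and $\operatorname{Rep}(\mathbb N)=\mathcal B(\mathbb G)$. Theorems B and C give a dense $G_\delta$ conjugacy class consisting of strongly stable Gurariĭ operators. The next proposition shows that it contains all of them.

**Proposition 10.** *Any two strongly stable Gurariĭ operators $T,T'$ are conjugate.*

*Proof.* A *block* is a finite-dimensional Banach space with a nilpotent contraction. A block in $\mathbb G_T$ is thus a finite-dimensional invariant subspace on which $T$ is nilpotent. The sum of two such blocks is a block. Steps 1–3 also hold with $T$ and $T'$ interchanged.

*Step 1. The union of the blocks in $\mathbb G_T$ is dense.*

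The problem with $A=B=B_0=\mathbb R$, $A_0=0$ and $R=I$ shows that every $y$ has a $T$-preimage of norm at most $(1+\varepsilon)\|y\|$, for every $\varepsilon>0$. Hence, for any $x$ and $n$, there is $z_n$ with $T^nz_n=T^nx$ and $\|z_n\|\le2\|T^nx\|$. The vector $x-z_n$ lies in $\ker T^n$, so it generates a block. By strong stability, $x-z_n\to x$.

*Step 2. Let $E\subseteq F$ be blocks, and let $i:E\to\mathbb G_T$ be equivariant with $c^{-1}\|x\|\le\|ix\|\le c\|x\|$, where $c\ge1$. For every $c'>c$, the map $i$ has an equivariant extension to $F$ satisfying the same bounds with $c'$.*

Let $R$ be the operator on $F$. The chain of invariant subspaces $E\subseteq R^{-1}E\subseteq R^{-2}E\subseteq\cdots$ reaches $F$ after finitely many steps. By induction we may therefore assume $RF\subseteq E$.

Renorm $F$ by (1). The operator $R$ remains a contraction, because for $x\in E$,
$$|Ry|\le\|iRx\|+c\|R(y-x)\|\le\|ix\|+c\|y-x\|.$$
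Here we used $iRx=Tix$. Apply the Gurariĭ property with $A=(F,|\cdot|)$, $A_0=B_0=B=(E,|\cdot|)$ and $i_0=j_0=i$. We obtain an $\varepsilon$-isometry $i'$ on $(F,|\cdot|)$ that extends $i$ and satisfies $Ti'=iR=i'R$. For small $\varepsilon$, it has the required bounds.

*Step 3. Let $E\subseteq\mathbb G_T$ and $F$ be blocks, and let $f:E\to F$ be an equivariant $\eta$-isometry. For each $\eta'\in(0,1)$, there is an equivariant $\eta'$-isometry $g:F\to\mathbb G_T$ with $\|gf-I_E\|\le2\eta$.*

Take $\alpha,\beta$ from Lemma 4(b). The space $\alpha E+\beta F$ is a block. By Step 2, the map $\alpha^{-1}:\alpha E\to\mathbb G_T$ extends to an equivariant $\eta'$-isometry $h$ on this block. Put $g=h\beta$. Then $\|gf-I_E\|=\|h(\beta f-\alpha)\|\le2\eta$.

*Step 4. Back and forth, following the scheme of [KS].*

Start with $E_0=E_1=0$ and $f_0=0$, and apply Step 3 alternately to $T$ and $T'$. We obtain blocks $E_n$, lying in $\mathbb G_T$ for even $n$ and in $\mathbb G_{T'}$ for odd $n$, and equivariant $2^{-n}$-isometries $f_n:E_n\to E_{n+1}$ with
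$$\|f_{n+1}f_n-I_{E_n}\|\le2^{1-n}.$$
At each stage we may enlarge the target block. By Step 1, we can thus arrange that $E_n\subseteq E_{n+2}$ and that both $\bigcup E_{2n}$ and $\bigcup E_{2n+1}$ are dense.

On $E_n$ we have
$$f_{n+2}-f_n=f_{n+2}(I-f_{n+1}f_n)+(f_{n+2}f_{n+1}-I)f_n.$$
Hence $\|f_{n+2}|_{E_n}-f_n\|\le6\cdot2^{-n}$. The even maps therefore converge pointwise on $\bigcup E_{2n}$, and the limit extends to an embedding $U:\mathbb G_T\to\mathbb G_{T'}$. The odd maps give an embedding $U':\mathbb G_{T'}\to\mathbb G_T$.

For even $n$, summing the estimates gives $\|U'|_{E_{n+1}}-f_{n+1}\|\le4\cdot2^{-n}$. Hence $\|U'f_n-I_{E_n}\|\le10\cdot2^{-n}$, and so $U'U=I$. The isometry $U'$ is therefore onto, with inverse $U$. Thus $UTU^{-1}=T'$. ∎

### Continuum many conjugacy classes

Let $M=[0,1]\times\mathbb T$ with coordinatewise multiplication, where $\mathbb T$ is the unit circle. This monoid is compact, so it has a generic representation $\pi$ by Theorem B. By Theorem C(2), the operator
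$$T_\theta=\pi(1/2,e^{i\theta})$$
is Gurariĭ for each $\theta\in(0,\pi)$. The Euclidean plane $\mathbb C$, with the action $(r,z)\zeta=z\zeta$, embeds in $\mathbb G_\pi$ by Theorem C(1). Hence $T_\theta$ acts as rotation by $\theta$ on an invariant Euclidean plane.

A fixed $T\in\mathcal B(\mathbb G)$ has such planes for only countably many angles in $(0,\pi)$. Indeed, choose a unit vector $x_\theta$ in a plane for each angle that occurs. Under the contractions
$$\frac1N\sum_{k<N}\cos(k\theta)\,T^k,$$
the images of $x_\theta$ tend to $x_\theta/2$, while those of $x_{\theta'}$ tend to $0$ for $\theta'\ne\theta$. So $\|x_\theta-x_{\theta'}\|\ge1/2$, and separability gives the assertion.

The set of angles that occur is a conjugacy invariant. Each conjugacy class therefore contains $T_\theta$ for only countably many $\theta$, so these operators lie in continuum many classes. This completes the proof of Theorem A. ∎

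### Proof of Corollary D

The free monoid on $d$ generators, $\mathbb N^d$ and $[0,\infty)^d$ are proper and compactly generated. Their representation spaces are the three spaces in (1). So (1) follows from Theorem B and (F2).

Let $\pi$ be the generic representation of $[0,\infty)$. By Theorem C, each $\pi(t)$ with $t>0$ is strongly stable and Gurariĭ. By Theorem A, it is conjugate to $\Sigma$. Conjugating $\pi$ so that $\pi(1)=\Sigma$ proves (2).

Statement (3) is Theorem C(1) for $M=\mathbb N$. ∎
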